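\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\aff}{\operatorname{aff}}

\title{Uniformly cross intersecting families and cubes in affine subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two families $\calA,\calB$ of subsets of an $n$-element set are
$\ell$-cross-intersecting if every member of $\calA$ meets every member of
$\calB$ in exactly $\ell$ elements. Ahlswede, Cai and Zhang conjectured that
such families satisfy $|\calA||\calB|\le\binom{2\ell}{\ell}2^{n-2\ell}$. Alon
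and Lubetzky proved this for all sufficiently large $\ell$, and found the
extremal pairs in that range.

We give a short proof of their theorem, including the description of the
extremal pairs, which is valid for every $\ell\ge1$. In particular, the
conjecture holds in full. The main step is a sharp bound on the number of
$\{0,1\}$-vectors in an affine subspace, in terms of the largest cube that the
subspace contains.
\end{abstract}

\section{Introduction}\label{sec::intro}

A pair of families $\calA,\calB\subset2^{[n]}$ is called
\emph{$\ell$-cross-intersecting} if $|A\cap B|=\ell$ whenever $A\in\calA$ and
$B\in\calB$. Write $P_\ell(n)$ for the largest product $|\calA||\calB|$ of such
a pair. The problem is to compute $P_\ell(n)$ and to list the pairs that attain
it.

The problem arose in the work of Frankl and R\"odl \cite{FranklRodl} on
forbidden intersections. They showed that $P_0(n)\le2^n$, and that
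$P_\ell(n)\le2^{n-1}$ for $\ell\ge1$. Ahlswede, Cai and Zhang \cite{ACZ}
observed that for $n\ge2\ell$ one may pair a single set of size $2\ell$ with
all the sets that contain exactly half of it, so that
\[
P_\ell(n)\ge\binom{2\ell}{\ell}2^{n-2\ell}.
\]
They conjectured that equality always holds. Sgall \cite{Sgall}, motivated in
part by communication complexity, asked for any upper bound that decays with
$\ell$. The conjecture follows from \cite{FranklRodl} for $\ell\le1$, and
Keevash and Sudakov \cite{KeevashSudakov} proved it for $\ell=2$.

Alon and Lubetzky \cite{AL} proved the conjecture for all $\ell$ larger than
some constant $\ell_0$, and determined the extremal pairs for these $\ell$.
Their proof first obtains the bound up to a constant factor, and then recovers
the echelon forms of the two families through a long asymptotic case analysis.
They left the remaining values of $\ell$ as an open problem. We know of no
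other proof of their theorem, and of no solution for the remaining values.

The following theorem is the result of \cite{AL}, with $\ell_0=1$.

\begin{theorem}\label{thm-1}
Let $\ell\ge1$. Every $\ell$-cross-intersecting pair
$\calA,\calB\subset2^{[n]}$ satisfies
\begin{equation}\label{eq-bound}
|\calA||\calB|\le\binom{2\ell}{\ell}2^{n-2\ell}.
\end{equation}
Equality holds if and only if there is a partition
$[n]=T_1\cup\dots\cup T_\kappa\cup X\cup Y$, with $\kappa\in\{2\ell-1,2\ell\}$,
with blocks $T_i$ of size $1$ or $2$, and with $X,Y$ possibly empty, such that,
up to swapping $\calA$ and $\calB$,
\begin{equation}\label{eq-opt}
\begin{aligned}
\calA&=\Big\{\bigcup_{i\in K}T_i\ :\ K\subset[\kappa],\ |K|=\ell\Big\}\times2^X,\\
\calB&=\Big\{\{z_1,\dots,z_\kappa\}\ :\ z_i\in T_i\text{ for all }i\Big\}\times2^Y.
\end{aligned}
\end{equation}
\end{theorem}

Here $\calF\times2^X=\{F\cup X':F\in\calF,\ X'\subset X\}$. In the notation of
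\cite{AL}, $\tau$ is the number of blocks of size $2$, and $n'=n-|Y|$. The pair
\eqref{eq-opt} is clearly $\ell$-cross-intersecting, and its product is
\[
\binom{\kappa}{\ell}2^{|X|}\cdot2^{\tau+|Y|}=\binom{\kappa}{\ell}2^{n-\kappa}
=\binom{2\ell}{\ell}2^{n-2\ell}.
\]
This proves the ``if'' part of the theorem.

Two ingredients of our proof come from \cite{AL}: the families are viewed inside
orthogonal subspaces of $\mathbb{R}^n$, and linear relations between coordinates
are handled with the Littlewood--Offord Lemma. The new ingredient is
Proposition~\ref{prop-main}, which concerns a single family. It says that an
affine subspace with many $\{0,1\}$-vectors contains a cube of small
codimension, and it is proved by a short density increment argument.
Orthogonality allows a cube in $\calA$ and a cube in $\calB$ to have total
dimension at most $n-\ell$, and \eqref{eq-bound} follows. No asymptotic
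estimates are needed.

Section~\ref{sec::prelim} contains two lemmas on a single linear relation.
Proposition~\ref{prop-main} is proved in Section~\ref{sec::sections}, and
Theorem~\ref{thm-1} is deduced from it in Section~\ref{sec::thm-1}. We close
with some remarks and questions in Section~\ref{sec::concluding}.

Throughout, subsets of $[n]$ are identified with their characteristic vectors
in $\{0,1\}^n\subset\mathbb{R}^n$.

\section{Preliminary lemmas on linear relations}\label{sec::prelim}

For integers $t\ge0$, define
\begin{equation}\label{eq-g}
g(t)=\binom{2t+1}{t}4^{-t}=\prod_{i=1}^{t}\frac{2i+1}{2i+2}.
\end{equation}
The right-hand side of \eqref{eq-bound} equals $2^{n-1}g(\ell-1)$. The factors
in \eqref{eq-g} lie between $\frac12$ and $1$ and increase strictly with $i$.
Hence $g$ is decreasing, $g(t)\ge2^{-t}$, and
\begin{equation}\label{eq-supermult}
g(s)g(t)\le g(s+t),\quad\text{with equality only if $s=0$ or $t=0$.}
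\end{equation}

\subsection{Long relations and the Littlewood--Offord Lemma}

The only outside result that we use is Erd\H{o}s's form of the
Littlewood--Offord Lemma.

\begin{lemma}[\cite{Erdos}]\label{lem-long}
If $w_1,\dots,w_m$ are non-zero reals and $c\in\mathbb{R}$, then
$\sum_iw_ix_i=c$ has at most $\binom{m}{\lfloor m/2\rfloor}$ solutions
$x\in\{0,1\}^m$.
\end{lemma}

By Pascal's rule, $\binom{m}{\lfloor m/2\rfloor}2^{-m}$ is non-increasing in
$m$. So if $m\ge2t+1$, the number of solutions is at most $2^{m-1}g(t)$.

\subsection{Short relations}

A short relation forces a bias in one coordinate or in a pair of coordinates.
The proof is the classical argument that a diagonally dominant matrix is
non-singular (see \cite{Taussky}), applied to a correlation matrix.

\begin{lemma}\label{lem-short}
Let $S\subset[n]$ have size $m\ge1$, and suppose that all members of a non-empty
family $\calF\subset\{0,1\}^n$ satisfy $\sum_{i\in S}w_ix_i=c$, where the $w_i$
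are non-zero. Then one of the equations
\[
x_i=0,\qquad x_i=1,\qquad x_i=x_j,\qquad x_i+x_j=1\qquad(i,j\in S,\ i\ne j)
\]
is satisfied by at least $\frac{m+1}{2m}|\calF|$ members of $\calF$.
\end{lemma}

\begin{proof}
Choose $x\in\calF$ uniformly at random. Put $y_0=1$, and $y_i=2x_i-1$ for
$i\in S$. For a suitable real $w_0$, the relation reads
$\sum_{j\in S\cup\{0\}}w_jy_j=0$. Take $i\in S\cup\{0\}$ with $|w_i|$ maximal.
Multiplying the relation by $y_i$ and taking expectations gives
\[
|w_i|=\Big|\sum_{j\ne i}w_j\,\mathbb{E}[y_iy_j]\Big|
\le|w_i|\sum_{j\ne i}\big|\mathbb{E}[y_iy_j]\big|.
\]
The last sum has $m$ terms, so $|\mathbb{E}[y_iy_j]|\ge1/m$ for some $j\neq i$.
Thus one of the events $y_i=y_j$ and $y_i=-y_j$ has probability at least
$\frac12(1+\frac1m)$. Each of them is an equation of the listed form.
\end{proof}

\section{An upper bound for sections of the hypercube}\label{sec::sections}

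For a non-empty family $\calF\subset\{0,1\}^n$, let $\aff(\calF)$ be its affine
hull in $\mathbb{R}^n$, and let $\dim\calF=\dim\aff(\calF)$. An
\emph{information set} of $\calF$ is a set $I\subset[n]$ such that the
projection $\aff(\calF)\to\mathbb{R}^I$ is a bijection. By Gauss elimination,
any set of coordinates on which the projection of $\aff(\calF)$ is injective
contains an information set. Information sets have size $\dim\calF$, and so
\begin{equation}\label{eq-trivial}
|\calF|\le2^{\dim\calF}.
\end{equation}

\begin{definition}
A non-empty family $\calF\subset\{0,1\}^n$ is a \emph{section} if
$\calF=\aff(\calF)\cap\{0,1\}^n$. It is a \emph{cube} if $|\calF|=2^{\dim\calF}$.
\end{definition}

A cube projects onto all of $\{0,1\}^I$ for each of its information sets $I$.
A single point is a cube of dimension $0$.

\begin{proposition}\label{prop-main}
Let $k,t\ge0$ be integers, and let $\calF$ be a section of dimension at most
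$k$. If every cube contained in $\calF$ has dimension at most $k-t$, then
$|\calF|\le2^kg(t)$.
\end{proposition}

\begin{proof}
We use induction on $t$. The case $t=0$ is \eqref{eq-trivial}, so let $t\ge1$.
If $\calF$ is a cube, then $|\calF|\le2^{k-t}\le2^kg(t)$. Assume that it is not.

Fix an information set $I$. On $\aff(\calF)$, every coordinate $x_j$ with
$j\notin I$ is an affine function of the variables $x_i$, $i\in I$. Suppose that
each of these functions depends on at most one variable. Every variable takes
both values $0$ and $1$ on $\calF$, so each function maps $\{0,1\}$ into
$\{0,1\}$. All $2^{|I|}$ points of $\aff(\calF)$ that project to $\{0,1\}^I$ are
then $\{0,1\}$-vectors. They belong to the section $\calF$, which is therefore a
cube, contrary to our assumption.

Hence some $x_j$ depends on at least two variables. This gives a relation
\begin{equation}\label{eq-relation}
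\sum_{i\in S}w_ix_i=c\quad\text{on }\calF,\qquad
j\in S\subset I\cup\{j\},\qquad m=|S|\ge3,
\end{equation}
with all $w_i$ non-zero. The coordinates in $S\setminus\{j\}$ vary freely on
$\aff(\calF)$, so every affine relation among the coordinates in $S$ that holds
on $\calF$ is a multiple of \eqref{eq-relation}.

\medskip\noindent\textbf{Case 1: $m\ge2t+1$.}
A member of $\calF$ is determined by its coordinates in $I\cup\{j\}$. By
Lemma~\ref{lem-long}, there are at most $2^{m-1}g(t)$ choices for those in $S$.
Therefore
\[
|\calF|\le2^{|I|+1-m}\cdot2^{m-1}g(t)\le2^kg(t).
\]

\noindent\textbf{Case 2: $m<2t+1$.}
By Lemma~\ref{lem-short}, some equation in one or two coordinates of $S$ defines
a subfamily $\calF'\subset\calF$ with
\[
|\calF'|\ge\frac{m+1}{2m}|\calF|\ge\frac{t+1}{2t+1}|\calF|.
\]
Since $m\ge3$, this equation is not a multiple of \eqref{eq-relation}, so it
does not hold on all of $\calF$. Thus $\calF'$ is a section of dimension at most
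$k-1$. Its cubes have dimension at most $k-t=(k-1)-(t-1)$. By the induction
hypothesis and \eqref{eq-g},
\[
|\calF|\le\frac{2t+1}{t+1}\cdot2^{k-1}g(t-1)=2^kg(t).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec::thm-1}

Let $\calA,\calB$ be a non-empty $\ell$-cross-intersecting pair, $\ell\ge1$. The
identity $\langle a,b\rangle=\ell$ extends from $\calA\times\calB$ to
$\aff(\calA)\times\aff(\calB)$. We may therefore enlarge both families to
sections. Once \eqref{eq-bound} is proved, it follows that this step does not
change a pair attaining equality.

Let $k=\dim\calA$ and $h=\dim\calB$. Choose cubes $\calC\subset\calA$ and
$\calD\subset\calB$ of maximal dimension, and write
\[
\dim\calC=k-s,\qquad\dim\calD=h-t.
\]

\subsection{The upper bound}

\begin{claim}\label{clm-dim}
$k+h\le n-1$.
\end{claim}

\begin{proof}
As $\langle a,b\rangle=\ell\ne0$, the origin is not in $\aff(\calA)$, so the
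linear span of $\calA$ has dimension $k+1$. This span is orthogonal to the
differences of members of $\calB$, which span a space of dimension $h$.
\end{proof}

\begin{claim}\label{clm-cubes}
$\dim\calC+\dim\calD\le n-\ell$.
\end{claim}

\begin{proof}
Let $J$ be an information set of $\calD$. Since $\calD$ is a cube, it has a
member $B_0$ with $B_0\cap J=\emptyset$, and for each $j\in J$ a member $B_j$
with $B_j\cap J=\{j\}$. The sets
\[
N_j=B_0\setminus B_j,\qquad P_j=B_j\setminus(B_0\cup\{j\})
\]
are disjoint from $J$. The equality $|A\cap B_j|=|A\cap B_0|$ says that
\begin{equation}\label{eq-determined}
|A\cap\{j\}|=|A\cap N_j|-|A\cap P_j|\qquad\text{for all }A\in\calA,\ j\in J.
\end{equation}
These linear equations also hold on $\aff(\calC)$, where they express the
coordinates in $J$ through the other coordinates. So $\calC$ has an information
set $I$ disjoint from $J$. Since $\calC$ is a cube, it has a member $A_0$ with
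$A_0\cap I=\emptyset$. Now $A_0\cap B_0$ avoids $I\cup J$, and hence
$\ell\le n-|I|-|J|$.
\end{proof}

Put $d=n-1-k-h$. Claim~\ref{clm-dim} states that $d\ge0$, and
Claim~\ref{clm-cubes} states that $d+s+t\ge\ell-1$. Applying
Proposition~\ref{prop-main} to each family, and then using $2^{-d}\le g(d)$ and
\eqref{eq-supermult}, we obtain
\begin{equation}\label{eq-chain}
\begin{aligned}
|\calA||\calB|&\le2^{n-1-d}g(s)g(t)\le2^{n-1-d}g(s+t)\\
&\le2^{n-1}g(d+s+t)\le2^{n-1}g(\ell-1)=\binom{2\ell}{\ell}2^{n-2\ell}.
\end{aligned}
\end{equation}
This proves \eqref{eq-bound}.

\subsection{The optimal pairs}

Suppose that equality holds throughout \eqref{eq-chain}. By
\eqref{eq-supermult}, $s=0$ or $t=0$. Swapping the families if necessary, assume
that $t=0$. Then $\calB=\calD$ by \eqref{eq-trivial}.

Keep the notation from the proof of Claim~\ref{clm-cubes}. The members of the
cube $\calB$ are the vectors
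\begin{equation}\label{eq-B}
B_0+\sum_{j\in J'}(B_j-B_0),\qquad J'\subset J.
\end{equation}
These vectors have no negative entries, so the sets $N_j$ are pairwise disjoint.

Let $\kappa=|B_0|$ and $X=[n]\setminus(J\cup B_0)$, so that $N_j\subset B_0$ and
$P_j\subset X$. By \eqref{eq-determined}, a set $A\in\calA$ is determined by
$A\cap X$ and the $\ell$-element set $A\cap B_0$. Hence
\[
|\calA||\calB|\le\binom{\kappa}{\ell}2^{|X|}\cdot2^{|J|}
=\binom{\kappa}{\ell}2^{n-\kappa}.
\]
Replacing $\kappa\ge\ell$ by $\kappa+1$ multiplies the right-hand side by
$\frac{\kappa+1}{2(\kappa+1-\ell)}$, so it is maximal precisely when
$\kappa\in\{2\ell-1,2\ell\}$. Its maximum is $\binom{2\ell}{\ell}2^{n-2\ell}$.
We conclude that $\kappa\in\{2\ell-1,2\ell\}$, and that
\begin{equation}\label{eq-free}
\text{every pair of an $\ell$-subset of $B_0$ and a subset of $X$ is
$(A\cap B_0,A\cap X)$ for some $A\in\calA$.}
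\end{equation}

First let $\ell\ge2$, and fix $j\in J$. If $|N_j|\ge2$, then \eqref{eq-free}
provides a set $A\in\calA$ that contains two elements of $N_j$ and avoids $X$.
This contradicts \eqref{eq-determined}, so $|N_j|\le1$. Since
$\kappa-|N_j|\ge\ell$, there is also a set $A\in\calA$ that avoids $N_j$ and
contains $X$. For this set, \eqref{eq-determined} gives $P_j=\emptyset$.

Let $Y=\{j\in J:N_j=\emptyset\}$. Form one block for each $i\in B_0$: take
$\{i,j\}$ if $N_j=\{i\}$ for some (necessarily unique) $j\in J$, and take $\{i\}$
otherwise. These $\kappa$ blocks, together with $X$ and $Y$, partition $[n]$. By
\eqref{eq-B}, $\calB$ is the family in \eqref{eq-opt}. By
\eqref{eq-determined}, each $A\in\calA$ avoids $Y$ and contains either all or
none of each block. By \eqref{eq-free}, $\calA$ is then the family in
\eqref{eq-opt} as well.

Finally, let $\ell=1$, so that $\kappa\le2$. If no $N_j$ equals $B_0$, then
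$|N_j|\le1$ and $\kappa-|N_j|\ge\ell$ for all $j$, and the same argument
applies. Otherwise $N_j=B_0$ for one $j$, and $N_i=\emptyset$ for all other
$i\in J$. Taking $A\supset X$ in \eqref{eq-determined} gives $|P_j|\le1$, and
$P_i=\emptyset$ for $i\ne j$. So $B_0$ and $B_j$ are disjoint sets of size $1$
or $2$, and $\calB=\{B_0,B_j\}\times2^{J\setminus\{j\}}$. By
\eqref{eq-determined} and \eqref{eq-free}, the members of $\calA$ are exactly
the sets formed by one element of $B_0$, one element of $B_j$, and a subset of
$X\setminus P_j$. This is \eqref{eq-opt} with the two blocks $B_0,B_j$ and with
the families swapped. The proof of Theorem~\ref{thm-1} is complete. \qed

\section{Concluding remarks and open problems}\label{sec::concluding}

\begin{itemize}
\item Proposition~\ref{prop-main} is tight for every $t$. The $(t+1)$-subsets of
$[2t+1]$ form a section of dimension $2t$ and size $2^{2t}g(t)$. A cube in this
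section has a member that avoids an information set, so its dimension is at most
$t$.

\item For $t=1$, the proposition says that a $k$-dimensional section that is not
a cube has at most $\frac34\cdot2^k$ points. This is a theorem of Melo and
Winter \cite{MeloWinter}, and the same factor $\frac34$ is used repeatedly in
\cite{AL}. Groenland and Johnston \cite{GJ} determined, with the help of a
computer, all possible sizes above $2^{k-1}$. The densities $g(1)=\frac34$,
$g(2)=\frac58$ and $g(3)=\frac{35}{64}$ all occur in their list.

\item Inequality \eqref{eq-chain} also controls pairs whose dimensions are not
as large as possible. If $\dim\calA+\dim\calB=n-1-d$ with $d\le\ell-1$, it gives
$|\calA||\calB|\le2^{n-1-d}g(\ell-1-d)$. It is natural to ask for a full
stability theorem: how large can $|\calA||\calB|$ be if the pair is not contained
in one of the form \eqref{eq-opt}, with any number $\kappa$ of blocks?

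\item Our argument uses the orthogonality that comes from having a single
intersection size. We do not know whether it extends to the problem, studied in
\cite{ACZ,Sgall,KeevashSudakov} and raised again in \cite{AL}, in which several
intersection sizes are allowed.
\end{itemize}

\end{document}
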